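\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\OPT}{\operatorname{OPT}}

\title{A Short Proof for Capacitated Line Aggregation\\ with Maximum Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider online aggregation on a half-line in which a batch holds at most
$g$ requests and costs its largest distance plus its longest wait. Lu, Ren,
and Liu recently proved that this problem has a deterministic algorithm with
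competitive ratio $36+12\sqrt3$, and $18+6\sqrt3$ when the distances lie on a
scaled dyadic grid.

We give a one-page proof of their theorem, with ratios $12$ and $8$. Each
batch offers evenly spaced seats along a time window. A request takes any
free seat in its own window and opens a batch if there is none. The analysis
is a single count at a fixed time, followed by integration, and uses no
rounding or preprocessing. The same count gives ratio $24$ for indivisible
requests of arbitrary size.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A server that postpones a request may be able to combine it with later ones,
at the price of keeping it waiting. Online algorithms for this decision are
known for TCP acknowledgment~\cite{dooly}, for message aggregation on a
chain~\cite{chain}, and for multi-level aggregation on trees~\cite{mlap}.
Under \emph{per-batch maximum delay}, a batch is charged only for its longest
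wait. If batches may be arbitrarily large, the best deterministic competitive
ratio for this objective is $2$ on trees~\cite{uncapacitated}.

Lu, Ren, and Liu~\cite{lrl} introduced the capacitated version of line
aggregation with delay (LAD), where a batch holds at most $g$ requests. They
showed that treating each distance scale separately loses a factor
$\Theta(\log g)$. Their main theorem is that a constant ratio is nevertheless
possible.

Their algorithm rounds both distances and arrival times to obtain nested
intervals. It removes full batches, groups the remaining requests into
cohorts, and admits a cohort to a batch by a load test along a chain of
intervals. The analysis separates heavy from light batches, bounds two
systems of charges within each offline batch, and optimizes a threshold.
To our knowledge, this is the only earlier proof of the theorem. We show
that a greedy rule on the original requests suffices, and that none of these
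steps is needed to analyze it.

\paragraph{Our contributions.}
We prove the following results from first principles.
\begin{itemize}[leftmargin=*,itemsep=0.3em]
\item Capacitated LAD has a deterministic $12$-competitive algorithm. The
same algorithm is $8$-competitive when the distances lie on a scaled dyadic
grid. Both bounds hold against adaptive adversaries. This implies
Theorem~3.2 of~\cite{lrl}, where the ratios are $36+12\sqrt3\approx56.8$ and
$18+6\sqrt3\approx28.4$. It also improves the randomized ratio
$(18+6\sqrt3)/\ln2\approx41.0$ of that paper.
\item For arbitrary indivisible sizes, a variant has deterministic ratios
$24$ and $16$, respectively. This implies the size extension in
Corollary~3.4 of~\cite{lrl}.
\end{itemize}

\paragraph{Our techniques.}
The proof rests on one rule and one count.
\begin{itemize}[leftmargin=*,itemsep=0.3em]
\item \emph{Seats.} Each request has a time window. The request that opens a
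batch places the remaining $g-1$ seats evenly along its window, and a later
request may use only seats in its own window. Capacity is then automatic,
and a batch costs at most six times the length of its opener's window.
\item \emph{Counting in arrival order.} Fix a time $t$ and list the openers
whose windows contain $t$. For any two consecutive openers, we find a request
that arrives after the first, no later than the second, and can pay for time
$t$ from its offline batch. These requests are distinct because of their
positions in the arrival order.
\end{itemize}

\subsection{Related work}
\label{sec:related-work}

\paragraph{Capacitated batching with maximum delay.}
The closest work is~\cite{lrl}, from which we take three ideas. A request
receives a time interval proportional to its distance, and a batch is served
when the interval of its opener ends. The capacity of the batch is spread
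uniformly over that interval, so our seats are a discrete form of their path
load. Finally, the charges within an offline batch are bounded partly by its
extent in time and partly by its capacity. The new ingredients are the seat
rule and the count in arrival order. They remove the need for nested
intervals and for a particular choice of batch.

The same paper proves a deterministic lower bound of $2$ for $g\ge2$. It also
combines any deterministic competitive algorithm with online advice. We do
not revisit that result, although our algorithm can serve as its baseline.
Better constants are known when all requests share one
location~\cite{binpacking}.

\paragraph{Busy time and request prices.}
Bounds by span and by load, and counting the machines in use at each instant,
are standard in busy-time scheduling; see Flammini et al.~\cite{busy}.
Assigning prices to requests and bounding their sum within every offline
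batch is the usual dual-fitting argument. It is applied to maximum delay
in~\cite{lrl,facility}. The pointer in our size extension advances like the
VirtualClock of Zhang~\cite{virtualclock}, and serving an overflowing item
alone is a familiar device from bin packing.

\paragraph{Organization.}
Section~\ref{sec:model} fixes the notation. Section~\ref{sec:seats} contains
the algorithm and the whole proof of the main theorem.
Section~\ref{sec:conclusion} lists open questions, and
Appendix~\ref{app:sizes} proves the extension to arbitrary sizes.

\section{Preliminaries}
\label{sec:model}

An input is a finite sequence of requests $1,\dots,n$. Request $r$ appears at
time $a_r\ge0$ and reveals its \emph{radius} $x_r\ge0$, its distance from the
origin. Simultaneous arrivals are processed in a fixed order, and requests
are numbered in processing order. Thus $q<r$ implies $a_q\le a_r$.

At any time $t$, a schedule may serve a nonempty batch $Q$ of at most $g$
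pending requests, at cost
\[
 \max_{r\in Q}x_r+\max_{r\in Q}(t-a_r).
\]
Several batches may be served at once, each at its own cost, and every
request must belong to exactly one batch. An online algorithm knows $g$ but
nothing about future requests. We denote its total cost by $\ALG$ and the
least cost of any schedule by $\OPT$. A \emph{scaled dyadic grid} is a set
$\{\lambda2^j:j\in\mathbb Z\}$ with $\lambda>0$.

If $g=1$, serving each request on arrival is optimal. Requests of radius zero
can be served on arrival at no cost, and deleting them does not increase
$\OPT$. We therefore take $g\ge2$ and all $x_r>0$.

\section{A $12$-competitive algorithm for LAD}
\label{sec:seats}

We first describe the rule and run it on a small input. We then state the
guarantee and prove it in three lemmas.

\subsection{Seats along a time window}

Define the \emph{due time} and the \emph{window} of request $r$ by
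\[
 d_r=a_r+x_r,\qquad J_r=(a_r+x_r/2,\;d_r].
\]
The due time is only a device of the algorithm, and a request may be served
after it. A request $u$ that opens a batch is called a \emph{leader}. Its
batch will be served at $d_u$. The leader cuts $J_u$ into $g-1$ equal pieces
and places one \emph{seat} at the right endpoint of each. A later request
may join the batch by taking a free seat that lies in its own window. Seats
of different batches are distinct even when they lie at the same time.

\paragraph{A worked example.}
Let $g=5$, and let each request prefer the earliest available seat.
\begin{center}
\begin{tabular}{ccccl}
\toprule
$r$ & $a_r$ & $x_r$ & $J_r$ & Action\\
\midrule
1 & 0 & 16 & $(8,16]$ & opens a batch with seats at $10,12,14,16$\\
2 & 4 & 8 & $(8,12]$ & takes the seat at $10$\\
3 & 8 & 4 & $(10,12]$ & takes the seat at $12$\\
4 & 9 & 4 & $(11,13]$ & opens a batch with seats at $11.5,12,12.5,13$\\
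5 & 10 & 8 & $(14,18]$ & takes the seat at $16$\\
\bottomrule
\end{tabular}
\end{center}
The batch $\{4\}$ is served at time $13$ for cost $8$, and the batch
$\{1,2,3,5\}$ at time $16$ for cost $32$. The two leaders' windows overlap in
$(11,13]$. For a time $t$ in this overlap, consider the first seat of leader
$1$ at or after $t$. If $t\le12$, request $4$ could not take it because
request $3$ already had. If $t>12$, the seat lies beyond $d_4$.
Lemma~\ref{lem:witness} uses exactly these two cases.

\subsection{The algorithm and its guarantee}

Algorithm~\ref{alg:seats} states the rule. It also records a \emph{label}
$\tau_r$ for each request, which is used in the analysis. In both branches
$\tau_r\in J_r$, and in particular $\tau_r\le d_r$.

\begin{algorithm}[!ht]
\caption{Seat assignment, on the arrival of request $r$}\label{alg:seats}
\begin{algorithmic}[1]
\If{some free seat lies in $J_r$}
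  \State Give $r$ any such seat, and add $r$ to the batch that owns it.
  \State $\tau_r\gets$ the time at which the seat lies
\Else
  \State Make $r$ a leader, and open the batch $\{r\}$ for service at time $d_r$.
  \State Give this batch free seats at the times
     $a_r+\frac{x_r}{2}\bigl(1+\frac{i}{g-1}\bigr)$, $i=1,\dots,g-1$.
  \State $\tau_r\gets d_r$
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
With any fixed rule for choosing among free seats, Algorithm~\ref{alg:seats}
is a deterministic online algorithm with $\ALG\le12\OPT$. If all radii lie
on one scaled dyadic grid, then $\ALG\le8\OPT$. Both bounds hold on every
input, including one chosen by an adaptive adversary.
\end{theorem}

\subsection{Why overlapping windows are paid for}

The first lemma bounds the online cost by the lengths of the leaders'
windows. The other two bound the sum of these lengths by $2\OPT$.

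\begin{lemma}\label{lem:cost}
The schedule is feasible, and the batch of a leader $u$ costs at most
$6|J_u|$. On a scaled dyadic grid it costs at most $4|J_u|$.
\end{lemma}
\begin{proof}
The batch contains $u$ and at most one request per seat, so at most $g$
requests. If $r$ takes one of its seats, then $a_r\ge a_u$ and
\[
 a_r+x_r/2<\tau_r\le d_u=a_u+x_u.
\]
Hence $r$ arrives before the batch is served, and $x_r<2x_u$. On a scaled
dyadic grid this strict inequality forces $x_r\le x_u$. The longest wait in
the batch is $x_u$. The cost is therefore at most $3x_u=6|J_u|$ in general
and at most $2x_u=4|J_u|$ on a grid.
\end{proof}

From now on, write $\delta=1/(g-1)$.

\begin{lemma}\label{lem:witness}
Let $u<v$ be leaders and let $t\in J_u\cap J_v$. Then some request $r$ with
$u<r\le v$ satisfies
\begin{equation}\label{eq:witness}
 t\le\tau_r\le t+\delta\,(t-a_u).
\end{equation}
\end{lemma}
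\begin{proof}
Consider the first seat of $u$ at or after $t$, and let $\sigma$ be its time.
The pieces of $J_u$ have length $\delta x_u/2$, and $x_u/2<t-a_u$. Hence
$t\le\sigma\le t+\delta(t-a_u)$.

If $\sigma>d_v$, take $r=v$, for which $t\le d_v=\tau_v<\sigma$. Otherwise
$t\le\sigma\le d_v$, so the seat lies in $J_v$. Since $v$ became a leader, the
seat was already taken by some $r$ with $u<r<v$, and $\tau_r=\sigma$.
\end{proof}

\begin{lemma}\label{lem:count}
The windows of the leaders have total length at most $2\OPT$.
\end{lemma}
\begin{proof}
Fix an optimal schedule. Let $B$ be one of its batches, with cost $c_B$ and
first (lowest-numbered) request $f$. For each $r\in B$, the batch is served
no earlier than $a_r$, so $c_B\ge x_r+a_r-a_f$. Equivalently,
\begin{equation}\label{eq:offline}
 d_r\le a_f+c_B\qquad(r\in B).
\end{equation}
Give each request of $B$ an interval:
\[
 I_f=[a_f,\;a_f+c_B],\qquad
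 I_r=[\tau_r-\delta c_B,\;\tau_r]\quad(r\in B\setminus\{f\}).
\]
Their total length is at most $c_B+(g-1)\delta c_B=2c_B$. Doing this for
every batch gives $\sum_q|I_q|\le2\OPT$. It now suffices to prove that, for
every time $t$,
\begin{equation}\label{eq:count}
 \#\{\text{leaders }u: t\in J_u\}\le\#\{\text{requests }q: t\in I_q\},
\end{equation}
because the lemma follows by integrating over $t$.

Let $u_1<\dots<u_k$ be the leaders whose windows contain $t$, and put
$u_0=0$. For each $j=1,\dots,k$ we find a request $q$ with
$u_{j-1}<q\le u_j$ and $t\in I_q$. These ranges are disjoint, so this
proves~\eqref{eq:count}.

For $j=1$, let $r=u_1$. For $j>1$, let $r$ be given by
Lemma~\ref{lem:witness} for $u=u_{j-1}$ and $v=u_j$. In both cases
$u_{j-1}<r\le u_j$ and $t\le\tau_r$. Let $B$ be the offline batch containing
$r$, and let $f$ be its first request. Then $f\le r\le u_j$, and
\eqref{eq:offline} gives
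\begin{equation}\label{eq:chain}
 a_f\le a_{u_j}<t\le\tau_r\le d_r\le a_f+c_B.
\end{equation}
\begin{itemize}[leftmargin=*,itemsep=0.2em]
\item If $f>u_{j-1}$, take $q=f$. By~\eqref{eq:chain}, $t\in I_f$.
\item If $f\le u_{j-1}$, then $j>1$ and $r\ne f$; take $q=r$.
By~\eqref{eq:chain}, $t-a_{u_{j-1}}\le t-a_f\le c_B$. Thus
\eqref{eq:witness} gives $t\le\tau_r\le t+\delta c_B$, that is,
$t\in I_r$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every request joins exactly one batch, whose service time is fixed when it
is opened. Lemmas~\ref{lem:cost} and~\ref{lem:count} give
$\ALG\le6\cdot2\OPT$ in general and $\ALG\le4\cdot2\OPT$ on a grid. The lemmas
hold for every request sequence, and so for whichever sequence an adaptive
adversary produces.
\end{proof}

\subsection{Arbitrary request sizes}

Suppose that each request also reveals a size $s_r\in[0,K]$, and that a batch
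is feasible when its sizes sum to at most $K$. Costs are unchanged. A request
now occupies a stretch of time proportional to its size instead of a seat,
and the count in Lemma~\ref{lem:count} still applies.

\begin{corollary}\label{cor:sizes}
For indivisible sizes in $[0,K]$, there is a deterministic online algorithm
with $\ALG\le24\OPT$ on every input. If all radii lie on one scaled dyadic
grid, then $\ALG\le16\OPT$.
\end{corollary}

The rule and its proof are in Appendix~\ref{app:sizes}.

\section{Conclusion and future directions}
\label{sec:conclusion}

By Theorem~\ref{thm:main} and the lower bound of~\cite{lrl}, the best
deterministic ratio for capacitated LAD with $g\ge2$ lies between $2$ and
$12$. We have not tried to optimize the upper bound. Our analysis allows any
choice of free seat and never moves a request between batches, so a more
careful rule may do better.

Lemma~\ref{lem:count} uses little about the offline cost
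beyond~\eqref{eq:offline}. Lemma~\ref{lem:cost}, however, needs the farthest
request to pay for the whole route. Can seats be combined with a rule for
sharing edges to give a constant ratio on trees, a question raised
in~\cite{lrl}?

\section*{Declaration of AI Use}
An AI system found the proofs and wrote this paper. The proofs have not been
refereed or formally verified.

\appendix
\section{Proof of the extension to arbitrary sizes}
\label{app:sizes}

\begin{proof}[Proof of Corollary~\ref{cor:sizes}]
Scale the sizes so that $K=1$, and keep the definitions of $d_r$ and $J_r$.
Each leader $u$ has a pointer $p_u$, which starts at $a_u+x_u/2$. An arriving
request $r$ may \emph{follow} an earlier leader $u$ if
\begin{equation}\label{eq:test}
 J_r\cap J_u\ne\varnothing,\qquad p_u<d_u,\qquad p_u+s_rx_u/2\le d_r.
\end{equation}
If some leader passes this test, $r$ follows the oldest such leader $u$. The
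pointer $p_u$ advances by $s_rx_u/2$, and $\tau_r$ is its new value. If no
leader passes, $r$ becomes a leader and $\tau_r=d_r$. In both cases
$\tau_r\le d_r$.

The followers of $u$ with $\tau_r\le d_u$ are served together at time $d_u$.
Every other request, including every leader, is served alone on arrival.

\emph{Feasibility and cost.}
The first condition in~\eqref{eq:test} gives $a_r+x_r/2<d_u$ for each follower
$r$ of $u$. As in Lemma~\ref{lem:cost}, $r$ arrives before $d_u$ and
$x_r<2x_u$. The followers with $\tau_r\le d_u$ advance the pointer by at most
$x_u/2$ in total, so their sizes sum to at most one. Their batch costs at
most $3x_u$. By the second condition, at most one follower has $\tau_r>d_u$,
and it costs at most $2x_u$. The leader itself costs $x_u$. The total is at
most $6x_u=12|J_u|$. On a scaled dyadic grid $x_r\le x_u$, and the total is
at most $2x_u+x_u+x_u=8|J_u|$.

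\emph{The analogue of Lemma~\ref{lem:witness}.}
Let $u<v$ be leaders and let $t\in J_u\cap J_v$. We claim that some $r$ with
$u<r\le v$ satisfies
\begin{equation}\label{eq:sized-witness}
 t\le\tau_r\le t+s_rx_u/2\le t+s_r(t-a_u).
\end{equation}
The last inequality holds because $t\in J_u$. For the others, consider $p_u$
when $v$ is processed, and note that it started below $t$. If $p_u\ge t$, take
the follower $r$ that moved it from below $t$ to at least $t$. If $p_u<t$,
then $v$ and $u$ satisfy the first two conditions in~\eqref{eq:test}, so the
third failed. Hence
\[
 t\le\tau_v=d_v<p_u+s_vx_u/2<t+s_vx_u/2,
\]
and we take $r=v$.

\emph{The count.}
In the proof of Lemma~\ref{lem:count}, set $I_r=[\tau_r-s_rc_B,\tau_r]$ for
$r\in B\setminus\{f\}$. The sizes in $B$ sum to at most one, so its intervals
again have total length at most $2c_B$. Inequalities~\eqref{eq:offline}
and~\eqref{eq:chain} are unchanged. In the case $f\le u_{j-1}$,
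\eqref{eq:sized-witness} gives $t\le\tau_r\le t+s_rc_B$, so $t\in I_r$ as
before. The leaders' windows therefore have total length at most $2\OPT$.
Combining this with the cost bounds gives the ratios $24$ and $16$.
\end{proof}

\end{document}
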